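\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\gG}{{\mathcal G}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sm}{{\smallsetminus}}

\begin{document}
\title[Rigidity of flag spheres]
{On the rigidity of graphs of flag spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chudnovsky and Nevo conjectured that for $d \ge 5$, the graph of every
flag simplicial sphere of dimension $d-1$ is generically rigid in
$\RR^{d+1}$. This conjecture is proved, and the largest dimension in
which all these graphs are generically rigid is shown to be $2d - \lceil
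(1+\sqrt{8d+1})/2 \rceil$. More generally, all triples $(d,k,r)$ are
determined for which these graphs remain generically rigid in $\RR^r$
after the deletion of any $k$ or fewer vertices. The results hold for
flag normal pseudomanifolds. The case $r=1$ is Athanasiadis' analogue of
Balinski's theorem for flag complexes.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Two basic theorems describe how firmly the graph of a $d$-dimensional
simplicial polytope is held together. It is $d$-connected, by a theorem
of Balinski \cite{Ba}, and it is generically rigid in $\RR^d$ for $d \ge
3$, by a theorem of Whiteley \cite{Wh2}. The second statement, which
implies the first, was extended to connected triangulated manifolds by
Kalai \cite{Ka} and to pseudomanifolds by Fogelsanger \cite{Fo}. Stacked
polytopes show that the number $d$ is best possible in both statements.

More can be expected of \emph{flag} complexes, meaning those in which
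any set of pairwise adjacent vertices is a face. Athanasiadis
\cite{Ath2} proved that the graph $\gG(\Delta)$ of a flag pseudomanifold
$\Delta$ of dimension $d-1$ is $(2d-2)$-connected. As for rigidity,
Chudnovsky and Nevo \cite{CN} conjectured that for $d \ge 5$, the graph
of every flag sphere of dimension $d-1$ is generically rigid in
$\RR^{d+1}$. We will prove their conjecture by finding the exact
counterpart, for rigidity, of the theorem of Athanasiadis.

Call a graph \emph{$r$-rigid} if it has at least $r+1$ nodes and, when
the nodes are placed generically in $\RR^r$, every infinitesimal motion
which preserves the lengths of the edges is induced by an infinitesimal
isometry of $\RR^r$. We write $\gG \sm S$ for the graph which remains
when a set $S$ of nodes is deleted from $\gG$.

\begin{theorem}
For integers $d \ge 2$, $k \ge 0$ and $r \ge 1$, the following are
equivalent:
\begin{itemize}
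\item[{\rm (i)}] The graph $\gG(\Delta) \sm S$ is $r$-rigid for every
flag simplicial sphere $\Delta$ of dimension $d-1$ and every set $S$ of
at most $k$ of its vertices.

\item[{\rm (ii)}] The same holds for every flag normal pseudomanifold
$\Delta$ of dimension $d-1$.

\item[{\rm (iii)}] We have $k+r \le 2d-2$ and
\[ d - \left\lceil \frac{k}{2} \right\rceil \ \le \ \binom{2d-k-r}{2}. \]
\end{itemize}
\label{thm0}
\end{theorem}

Setting $k=0$ gives the following statement.

\begin{corollary}
For $d \ge 2$, the graphs of the flag spheres of dimension $d-1$ are all
$r$-rigid if and only if
\[ r \ \le \ \rho(d) \, := \, 2d - \left\lceil \frac{1+\sqrt{8d+1}}{2}
\right\rceil. \]
In particular, they are all $(d+1)$-rigid for $d \ge 5$.
\label{cor0}
\end{corollary}

For $d = 3, 4,\dots,10$ the values of $\rho(d)$ are $3, 4, 6, 8, 9, 11,
13, 15$. Thus, in high dimensions, the flag condition almost doubles the
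dimension in which rigidity holds. The necessity of condition (iii) is
seen by counting edges in the boundary complex of the $d$-dimensional
cross-polytope. Deleting $k$ suitable nodes from its graph leaves a
complete graph on $2d-k$ nodes with $d - \lceil k/2 \rceil$ edges
missing, whereas an $r$-rigid graph on $n$ nodes can miss at most
$\binom{n-r}{2}$ edges. The content of Theorem \ref{thm0} is that there
is no other obstruction. Since a graph is $1$-rigid exactly when it is
connected and has at least two nodes, the theorem asserts for $r=1$ that
$\gG(\Delta)$ is $(2d-2)$-connected. We will use this known case in the
proof.

As far as we know, $(d+1)$-rigidity had not been established for all
flag spheres of dimension $d-1$ for any value $d \ge 5$. Rigidity in
$\RR^d$ was applied to face numbers of flag spheres in \cite{CN}; see
the work of Novik and Zheng \cite{NZ} for recent developments in that
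direction. Stronger forms of rigidity in $\RR^d$, which apply in
particular to flag spheres for $d \ge 4$, were obtained by Zheng
\cite{Zh}, who allowed the deletion of an edge, and by Cruickshank,
Jackson and Tanigawa \cite{CJT}, who considered global rigidity. The
largest dimension in which the graph of the cross-polytope itself is
rigid was determined by Haslegrave, Michaeli and Nixon \cite{HMN}.

Our argument loosely resembles the method by which Athanasiadis \cite{Ath1}
determined the connectivity of skeleta of polytopes. There, the problem
is solved inside vertex figures by induction on the dimension. The local
solutions are then joined along a walk whose edges are lifted to higher
dimensional faces, and Balinski's theorem is used to deal with certain
bad vertices. We work with infinitesimal motions with $2d-3$
coordinates. Induction in the link of a vertex $u$ controls $2d-5$ of
the coordinates and $u$ itself controls one more. The last coordinate is
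controlled by lifting edges of the link to triangles which leave the
star of $u$. To pass from the link to the rest of the complex, we
distinguish between good and bad vertices and use the connectivity of
links.

Section \ref{sec:pre} collects background on flag complexes and rigidity
and proves a lemma on contraction. The cross-polytope is treated in
Section \ref{sec:cross}. Section \ref{sec:zero} contains the main
argument and settles the case $k=0$. The general case is deduced in
Section \ref{sec:proof} and an application to global rigidity is given
in Section \ref{sec:global}.

\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple. Let $\gG$ be a graph on the node set $V$
and let $A \subseteq V$. We denote by $\gG[A]$ the subgraph induced on
$A$ and call $A$ \emph{connected} if $\gG[A]$ is nonempty and connected.
We write $N(A)$ for the set of nodes outside $A$ which have a neighbor
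in $A$ and set $N[A] = A \cup N(A)$. Braces are omitted when $A$ is a
singleton. For nonempty $A$, the \emph{contraction} $\gG / A$ is formed
by replacing $A$ with a single node whose set of neighbors is $N(A)$. If
$A \subseteq Y \subseteq V$, then $Y/A$ stands for the image of $Y$ in
$\gG/A$.

A pure simplicial complex $\Delta$ of dimension $d-1 \ge 0$ is a
\emph{normal pseudomanifold} if each face of dimension $d-2$ lies in
exactly two facets and the link of each face of dimension at most $d-3$
is connected. The empty set counts as a face of dimension $-1$, so that
for $d=1$ the complex consists of two points. Simplicial spheres and
triangulations of closed connected manifolds of positive dimension are
examples. Normal pseudomanifolds are \emph{strongly connected}: any two
facets are joined by a sequence of facets in which consecutive members
share a face of codimension one.

If $\Delta$ is a flag normal pseudomanifold, then so are its suspension
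and the link of any face $\sigma$ which is not a facet. Moreover, the
graph of this link is the subgraph of $\gG(\Delta)$ induced on the set
of common neighbors of the vertices of $\sigma$. We will use these facts
without further comment.

\begin{theorem}
{\rm (Athanasiadis \cite[Theorem 1.1]{Ath2})} Let $\Delta$ be a flag
normal pseudomanifold of dimension $d-1 \ge 1$ on the vertex set $V$.
Then $\gG(\Delta)$ is $(2d-2)$-connected. In particular, $|N(A)| \ge
2d-2$ for every nonempty $A \subseteq V$ with $N[A] \ne V$.
\label{thm:ath}
\end{theorem}

\begin{lemma}
Let $\Delta$ be a flag normal pseudomanifold of dimension $d-1 \ge 0$ on
the vertex set $V$. For every $u \in V$, the set $V \sm N[u]$ is
nonempty and connected.
\label{lem:anti}
\end{lemma}
\begin{proof}
We may assume that $d \ge 2$. If $\sigma$ is a facet containing $u$,
then the other facet through $\sigma \sm \{u\}$ avoids $u$. It is not
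contained in $N(u)$, since $\gG(\Delta)$ has no clique of size $d+1$.
Hence $V \sm N[u]$ is nonempty.

Let $a, b \in V \sm N[u]$. By a lemma of Barnette (see
\cite[Lemma 2.1]{Ath2}), the faces of $\Delta$ avoiding $u$ form a
strongly connected complex. Thus there are facets
$\tau_0,\dots,\tau_n$ of $\Delta$ avoiding $u$ such that $a \in
\tau_0$, $b \in \tau_n$ and each $\tau_{i-1} \cap \tau_i$ has $d-1$
elements. None of these intersections is contained in $N(u)$, for
otherwise it would lie in a third facet, obtained by adding $u$.
Selecting a vertex outside $N(u)$ from each of them, we get a walk from
$a$ to $b$ in $V \sm N[u]$.
\end{proof}

Applied to the link of a vertex or edge, Lemma \ref{lem:anti} has the
following consequences.
\begin{itemize}
\item[(L1)] If $a$ and $u$ are adjacent, then $N(a) \sm N[u]$ is
nonempty and connected.

\item[(L2)] If $a$, $b$ and $u$ are pairwise adjacent, then $a$ and $b$
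have a common neighbor outside $N[u]$.
\end{itemize}

We now turn to rigidity; see \cite{AR, Ka} for the standard facts
recalled below. It will be convenient to work with a relative notion of
motion. Given a graph $\gG$ on the node set $V$, a nonempty set $Y
\subseteq V$ and a map $p: V \to \RR^r$, let $M(\gG, Y, p)$ be the
vector space of all maps $m: Y \to \RR^r$ such that for $a, b \in Y$,
\begin{align}
\langle m(a) - m(b), \, p(a) - p(b) \rangle &= 0 \quad \text{if $a$ and
$b$ are adjacent,} \label{eq:in} \\
\langle m(a) - m(b), \, p(z) \rangle &= 0 \quad \text{if $z \in V \sm Y$
is adjacent to both $a$ and $b$.} \label{eq:out}
\end{align}
One may think of a node $z \notin Y$ as lying infinitely far from $Y$,
in the direction $p(z)$. We denote by $\nu_r(\gG, Y)$ the minimum
dimension of $M(\gG, Y, p)$ over all $p$. The maps $p$ attaining the
minimum form a nonempty Zariski open set.

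The elements of $M(\gG, V, p)$ are the usual infinitesimal motions. If
$p(V)$ affinely spans $\RR^r$, then those induced by infinitesimal
isometries form a subspace of dimension $\binom{r+1}{2}$, and a complete
graph has no others. Hence a graph $\gG$ with at least $r+1$ nodes is
$r$-rigid if and only if $\nu_r(\gG, V) \le \binom{r+1}{2}$. Adding
edges preserves $r$-rigidity. Adding edges between nodes of an $r$-rigid
subgraph does not change the infinitesimal motions for generic $p$.

For $S \subseteq V$, let $\gG^S$ be the graph obtained from $\gG$ by
joining every element of $S$ to all other nodes. The next statement is
the iterated form of the cone lemma.

\begin{lemma}
{\rm (Whiteley \cite{Wh1})} For $r \ge 1$, the graph $\gG \sm S$ is
$r$-rigid if and only if $\gG^S$ is $(r+|S|)$-rigid.
\label{lem:cone}
\end{lemma}

The space $M(\gG, Y, p)$ always contains the constant maps. We say that
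$Y$ is \emph{$r$-stiff} in $\gG$ if for some $p: V \to \RR^r$ it
contains nothing else, that is, if $\nu_r(\gG, Y) = r$. This property is
also preserved by adding edges. Furthermore, an $(r+1)$-stiff set is
$r$-stiff. Indeed, if $\pi$ is the orthogonal projection of $\RR^{r+1}$
onto its subspace $\RR^r$, then $M(\gG, Y, \pi \circ p) \subseteq M(\gG,
Y, p)$.

For two adjacent nodes, the following lemma is essentially Whiteley's
vertex splitting lemma \cite{Wh3}. Its proof is a limiting argument of a
kind which is familiar in rigidity theory; see, for instance,
\cite{KLM}.

\begin{lemma}
If $X \subseteq Y \subseteq V$ and $X$ is $r$-stiff in $\gG$, then
\[ \nu_r(\gG, Y) \ \le \ \nu_r(\gG/X, Y/X). \]
In particular, $Y$ is $r$-stiff in $\gG$ if $Y/X$ is $r$-stiff in
$\gG/X$, and $\gG$ is $r$-rigid if $\gG/X$ is $r$-rigid.
\label{lem:contract}
\end{lemma}
\begin{proof}
Let $x$ be the node of $\gG/X$ which replaces $X$. Given a map $\bar{p}$
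from the node set of $\gG/X$ to $\RR^r$ and a map $q: X \to \RR^r$,
extend $q$ to $V$ by setting $q(z) = \bar{p}(z) - \bar{p}(x)$ for $z \in
Y \sm X$ and $q(z) = \bar{p}(z)$ for $z \notin Y$. The extension depends
linearly on the data and every map $V \to \RR^r$ arises in this way. For
a generic choice, therefore, $M(\gG, X, q)$ consists of the constant
maps and $M(\gG/X, Y/X, \bar{p})$ has dimension $\nu_r(\gG/X, Y/X)$.

For $\varepsilon > 0$, define $p_\varepsilon (a) = \bar{p}(x) +
\varepsilon q(a)$ for $a \in X$ and $p_\varepsilon (z) = \bar{p}(z)$ for
$z \notin X$. Let $n = \nu_r(\gG, Y)$ and pick $n$ orthonormal elements
of $M(\gG, Y, p_\varepsilon)$ for each $\varepsilon$. Along some
sequence $\varepsilon \to 0$, these converge to $n$ orthonormal maps $Y
\to \RR^r$. Let $m$ be one of the limits.

We check that the restriction of $m$ to $X$ belongs to $M(\gG, X, q)$.
For adjacent $a, b \in X$, dividing (\ref{eq:in}) by $\varepsilon$
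before passing to the limit gives $\langle m(a) - m(b), q(a) - q(b)
\rangle = 0$. For adjacent $a \in X$ and $z \in Y \sm X$, the limit of
(\ref{eq:in}) is
\begin{equation}
\langle m(a) - m(z), \, q(z) \rangle \, = \, 0.
\label{eq:limit}
\end{equation}
Subtracting two such equations, we get $\langle m(a) - m(b), q(z)
\rangle = 0$ whenever $z \in Y \sm X$ is adjacent to both $a, b \in X$.
For $z \notin Y$ the same equality is an instance of (\ref{eq:out}).

It follows that $m$ is constant on $X$ and hence defines a map on $Y/X$.
By (\ref{eq:limit}) and the equations which do not involve
$\varepsilon$, this map belongs to $M(\gG/X, Y/X, \bar{p})$. The latter
space thus contains $n$ linearly independent elements.
\end{proof}

\section{The case of the cross-polytope}
\label{sec:cross}

Every induced subgraph of the graph of a cross-polytope is a complete
graph with a matching removed. For perfect matchings the following
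statement appears in \cite{HMN}. We include a short proof, based on Gale
duality.

\begin{proposition}
Let $n \ge r+1$ and let $\gG$ be obtained from the complete graph on $n$
nodes by removing $t$ pairwise disjoint edges. Then $\gG$ is $r$-rigid
if and only if $t \le \binom{n-r}{2}$.
\label{prop:cross}
\end{proposition}
\begin{proof}
An $r$-rigid graph on $n$ nodes has at least $rn - \binom{r+1}{2} =
\binom{n}{2} - \binom{n-r}{2}$ edges, so the condition is necessary. For
the converse we may assume that $t \ge 1$, so that $s = n-r-1$ is
positive. Label the nodes by $1,\dots,n$ and let $T$ be the set of
removed edges.

The space of symmetric bilinear forms $\beta$ on $\RR^s$ has dimension
$\binom{n-r}{2} \ge t$ and its dual is spanned by the functionals $\beta
\mapsto \beta(h,h)$ for $h \in \RR^s$. Choose $h_1,\dots,h_t$ for which
these functionals are linearly independent. Assign $h_l$ and $-h_l$ to
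the endpoints of the $l$th edge in $T$ and assign zero to all other
nodes. This gives vectors $g_1,\dots,g_n \in \RR^s$ with sum zero, such
that the functionals $\beta \mapsto \beta(g_i, g_j)$ for $\{i,j\} \in T$
are linearly independent. Since $n > s$, after a small perturbation
preserving both properties we may assume that the $g_i$ span $\RR^s$.

The vectors $(\ell(g_1),\dots,\ell(g_n))$, where $\ell$ is a linear
functional on $\RR^s$, form an $s$-dimensional subspace of $\RR^n$. Its
orthogonal complement has a basis consisting of $(1,\dots,1)$ and $r$
further vectors. Using the latter as coordinate functions, we get points
$p(1),\dots,p(n)$ which affinely span $\RR^r$ and satisfy $\sum_j
\beta(g_i, g_j) (p(i) - p(j)) = 0$ for all $i$ and $\beta$. Therefore
\[ \sum_{i<j} \, \beta(g_i, g_j) \, \langle m(i) - m(j), \, p(i) - p(j)
\rangle \ = \ 0 \]
for every map $m$ from the node set to $\RR^r$. If $m$ is an
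infinitesimal motion of $\gG$ at $p$, then only the terms with $\{i,j\}
\in T$ remain and, by linear independence, each of the corresponding
inner products vanishes. Hence $m$ is an infinitesimal motion of the
complete graph, which shows that $\gG$ is $r$-rigid.
\end{proof}

\section{The case $k=0$}
\label{sec:zero}

We will reduce an arbitrary flag normal pseudomanifold to the boundary
of a cross-polytope by contracting stiff sets. These are supplied by the
following proposition.

\begin{proposition}
Let $\Delta$ be a flag normal pseudomanifold of dimension $d-1 \ge 1$ on
the vertex set $V$. Every connected set $Y \subseteq V$ with $N[Y] \ne
V$ is $(2d-3)$-stiff in $\gG(\Delta)$.
\label{prop:stiff}
\end{proposition}
\begin{proof}
Let $\gG = \gG(\Delta)$. We use induction on $d$ and, for fixed $d$, on
$|Y|$. If $d=2$ and $p: V \to \RR$ is injective, then (\ref{eq:in})
forces $m$ to be constant on the connected set $Y$. Suppose that $d \ge
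3$.

Since $\gG$ is connected, there is a vertex $u \in N(Y)$ having a
neighbor $x \notin N[Y]$. We set
\[ I = Y \cap N(u), \qquad E = N(Y) \cap N(u), \qquad W = N(Y) \sm N[u].
\]
Thus $I$ is nonempty and $N(Y)$ is the disjoint union of $\{u\}$, $E$
and $W$. Let $Y_1,\dots,Y_c$ be the connected components of $Y \sm I$,
where possibly $c=0$. We have
\begin{equation}
N(Y_j) \, \subseteq \, I \cup E \cup W
\label{eq:NYj}
\end{equation}
and, in particular, $u \notin N[Y_j]$. By induction on $|Y|$, each $Y_j$
is $(2d-3)$-stiff in $\gG$. Since no edge joins two of these sets,
contracting one of them does not affect equations (\ref{eq:in}) and
(\ref{eq:out}) for any other. Let $\hH$ be the graph obtained from $\gG$
by contracting every $Y_j$ to a node $y_j$. By repeated use of Lemma
\ref{lem:contract}, it is enough to show that the connected set
\[ \overline{Y} \, = \, I \cup \{y_1,\dots,y_c\} \]
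is $(2d-3)$-stiff in $\hH$.

By a \emph{contact} we will mean a pair $(C, j)$, where $C$ is a
connected component of $I$ which meets $N(Y_j)$. To a contact we
associate the sets
\[ A = C \cap N(Y_j), \qquad E' = E \cap N(C) \cap N(Y_j), \qquad W' = W
\cap N(Y_j). \]

\medskip
\noindent {\bf Claim:} For every contact there is a set $F$ of edges of
$\gG$, each joining a vertex of $A$ to a vertex of $W'$, such that
\begin{itemize}
\item[{\rm (a)}] $F$ contains no cycle and

\item[{\rm (b)}] $|F| + |E'| \ge 2d-4$.
\end{itemize}

\medskip
We postpone the proof of the claim and first complete the induction. Fix
a set $F$ for each contact. We assert that a generic map $q$ from the
node set of $\hH$ to $\RR^{2d-4}$ has the following two properties.
\begin{itemize}
\item[(Q1)] For every component $C$ of $I$, the space $M(\gG[N[u]], C,
q)$ consists of the constant maps.

\item[(Q2)] For every contact $(C, j)$, the space $\RR^{2d-4}$ is
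spanned by the vectors $q(e)$ for $e \in E'$ together with the vectors
$q(a) + q(w) - q(y_j)$ for $\{a, w\} \in F$.
\end{itemize}
These are finitely many Zariski open conditions, so we only have to
check that each can be satisfied on its own.

For (Q1), note that $C$ is a connected set of vertices of the link of
$u$ and that $x$ is a vertex of this link outside $N[C]$. By induction
on $d$, the set $C$ is $(2d-5)$-stiff in $\gG[N(u)]$. Take a map $q:
N(u) \to \RR^{2d-5} \times \{0\}$ which witnesses this and let $q(u) =
(0,\dots,0,1)$. The first $2d-5$ coordinates of any element of
$M(\gG[N[u]], C, q)$ are then constant. So is the last one, by
(\ref{eq:out}) with $z=u$.

For (Q2), regard the listed expressions as formal linear combinations of
the symbols $q(v)$. They are linearly independent. Indeed, each $q(e)$
occurs in only one of them and, by (a), every nonempty subset of $F$ has
a vertex which lies in exactly one of its edges. Hence $q$ can be chosen
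so that these expressions take any prescribed values in $\RR^{2d-4}$. By
(b), there are enough of them to span this space.

Fix $q$ satisfying (Q1) and (Q2) and define a map $p$ with values in
$\RR^{2d-4} \times \RR$ by
\[ p(v) \, = \, \begin{cases}
(q(v), 0), & \text{if \ $v \in N[u]$,} \\
(q(v), 1), & \text{for all other nodes $v$ of $\hH$.}
\end{cases} \]
Thus the last coordinate is equal to $0$ on $I \cup E \cup \{u\}$ and to
$1$ on $W \cup \{y_1,\dots,y_c\}$. Let $m \in M(\hH, \overline{Y}, p)$
and write $m = (h, t)$, where $h$ takes values in $\RR^{2d-4}$ and $t$
in $\RR$. We must show that $h$ and $t$ are constant.

Let $C$ be a component of $I$. The elements of $N(C) \cap N[u]$ belong
to $E \cup \{u\}$ and hence lie outside $\overline{Y}$. The equations
satisfied by $m$ therefore imply that the restriction of $h$ to $C$
belongs to $M(\gG[N[u]], C, q)$. By (Q1), it has a constant value $h_C$.
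Now let $(C, j)$ be a contact and set $g = h(y_j) - h_C$. For $e \in
E'$, equation (\ref{eq:out}) gives $\langle g, q(e) \rangle = 0$. For
$\{a, w\} \in F$ with $a \in A$ and $w \in W'$, the nodes $y_j$ and $a$
are adjacent in $\hH$ and have $w \notin \overline{Y}$ as a common
neighbor. Thus (\ref{eq:in}) and (\ref{eq:out}) give
\begin{align*}
\langle g, \, q(y_j) - q(a) \rangle + t(y_j) - t(a) &= 0, \\
\langle g, \, q(w) \rangle + t(y_j) - t(a) &= 0,
\end{align*}
so that $g$ is orthogonal to $q(a) + q(w) - q(y_j)$. From (Q2) we
conclude that $g=0$. Every edge of $\hH[\overline{Y}]$ either lies in
$I$ or joins $I$ to some $y_j$. Hence $h$ takes equal values at the
endpoints of every such edge and is constant on $\overline{Y}$.

With $h$ constant, equation (\ref{eq:in}) says that $t(a) = t(y_j)$
whenever $a \in I$ is adjacent to $y_j$. Suppose that $a, b \in I$ are
adjacent. By (L2), they have a common neighbor outside $N[u]$, which
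must lie in some $Y_j$ or in $W$. In the former case $t(a) = t(y_j) =
t(b)$ and in the latter $t(a) = t(b)$ by (\ref{eq:out}). Therefore $t$
is also constant on $\overline{Y}$, as required.

We now prove the claim. Fix a contact $(C, j)$. Call a vertex of $A$
\emph{good} if it has a neighbor in $W'$ and \emph{bad} if it does not.

{\bf Case 1:} All vertices of $A$ are good. Choose $a \in A$ and let $X
= Y_j \cap N(a)$. This is a nonempty set of vertices of the link of $a$,
and $u$ is a vertex of this link outside $N[X]$. By Theorem
\ref{thm:ath}, applied to the link of $a$, the set $D = N(X) \cap N(a)$
has at least $2d-4$ elements. Every element of $D$ is adjacent to $a$
and belongs to $N(Y_j)$. Hence (\ref{eq:NYj}) shows that
\[ D \, \subseteq \, (A \sm \{a\}) \cup E' \cup W'. \]
Let $F$ consist of the edges $\{a, w\}$ for $w \in D \cap W'$ and, for
each $b \in D \cap A$, of one edge from $b$ to $W'$. The edges of the
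first kind form a star and each $b \in D \cap A$ lies in only one edge
of $F$. Thus $F$ contains no cycle. Moreover, $|F| + |E'| \ge |D| \ge
2d-4$.

{\bf Case 2:} The set $B$ of bad vertices is nonempty. We first show
that
\begin{equation}
N(b) \sm N[u] \, \subseteq \, Y_j \quad \text{for every $b \in B$.}
\label{eq:bad}
\end{equation}
The set on the left meets $Y_j$ and is connected, by (L1). If it were
not contained in $Y_j$, it would contain a vertex of $N(Y_j) \sm N[u] =
W'$ and $b$ would be good.

Now $B$ is a nonempty set of vertices of the link of $u$, and $x$ is a
vertex of this link outside $N[B]$. By Theorem \ref{thm:ath}, applied to
the link of $u$, the set $D = N(B) \cap N(u)$ has at least $2d-4$
elements. Let $z \in D$ and let $b \in B$ be adjacent to $z$. By (L2),
the vertices $b$ and $z$ have a common neighbor outside $N[u]$, which
lies in $Y_j$ by (\ref{eq:bad}). Hence $z \in N(Y_j)$. If $z \in Y$,
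then $z$ is an element of $I$ adjacent to $b \in C$, so that $z \in A
\sm B$. If $z \notin Y$, then $z \in E'$. Thus $D$ consists of good
vertices and elements of $E'$. Let $F$ contain, for each $z \in D \cap
A$, one edge from $z$ to $W'$. Each such $z$ lies in only one edge of
$F$, so that (a) holds, and again $|F| + |E'| \ge |D| \ge 2d-4$.
\end{proof}

We will apply Proposition \ref{prop:stiff} in the following form.

\begin{corollary}
Let $\Delta$ be as in Proposition \ref{prop:stiff}, let $v \in V$ and
let $Y = V \sm N[v]$. Then $Y$ is $r$-stiff in $\gG(\Delta)$ for $1 \le
r \le 2d-3$ and $\gG(\Delta)/Y$ is the graph of the suspension of the
link of $v$.
\label{cor:susp}
\end{corollary}
\begin{proof}
The set $Y$ is connected by Lemma \ref{lem:anti} and $v \notin N[Y]$, so
that Proposition \ref{prop:stiff} applies. The second assertion holds
because $N(Y) = N(v)$, by (L1).
\end{proof}

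\begin{proposition}
Let $d \ge 2$ and $1 \le r \le 2d-2$ satisfy $d \le \binom{2d-r}{2}$.
Then the graph of every flag normal pseudomanifold $\Delta$ of dimension
$d-1$ is $r$-rigid.
\label{prop:zero}
\end{proposition}
\begin{proof}
The assumptions imply that $r \le 2d-3$. We use induction on the number
of vertices. By Lemma \ref{lem:anti}, every vertex is nonadjacent to at
least one other vertex. If there is always exactly one, then $\Delta$ is
the boundary complex of the $d$-dimensional cross-polytope and
Proposition \ref{prop:cross} applies, with $n = 2d$ and $t=d$. Otherwise
$Y = V \sm N[v]$ has at least two elements for some vertex $v$. The
suspension of the link of $v$ is then a flag normal pseudomanifold of
dimension $d-1$ with fewer vertices than $\Delta$, so its graph is
$r$-rigid. By Corollary \ref{cor:susp} and Lemma \ref{lem:contract}, so
is $\gG(\Delta)$.
\end{proof}

\section{Proof of Theorem \ref{thm0}}
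\label{sec:proof}

What remains is to allow the deletion of vertices. We do this by passing
to the link of a deleted vertex and using Corollary \ref{cor:susp} once
more.

\medskip
\noindent \emph{Proof of Theorem \ref{thm0}.} It is clear that (ii)
implies (i). Assume (i) and apply it to the boundary complex of the
$d$-dimensional cross-polytope. Since $r$-rigid graphs have at least
$r+1$ nodes, the number $n = 2d-k$ satisfies $n \ge r+1$. Delete
$\lfloor k/2 \rfloor$ antipodal pairs of vertices, and one more vertex
if $k$ is odd. This leaves a complete graph on $n$ nodes with $t =
\lfloor n/2 \rfloor = d - \lceil k/2 \rceil$ disjoint edges removed.
Proposition \ref{prop:cross} gives $t \le \binom{n-r}{2}$ and, since $t
\ge 1$, we also have $n-r \ge 2$. This proves (iii).

Call $(d,k,r)$ \emph{admissible} if it satisfies (iii). We prove (ii)
for admissible triples by induction on $d$. For $r=1$ we have $k \le
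2d-3$ and the result is Theorem \ref{thm:ath}. Let $r \ge 2$. If $k+r =
2d-2$, then the displayed inequality in (iii) reads $\lfloor (r+2)/2
\rfloor \le 1$, which is false. Hence
\[ k+r \, \le \, 2d-3 \]
and, in particular, $d \ge 3$. Let $\Delta$ and $S$ be as in (ii) and
let $\gG = \gG(\Delta)$, with node set $V$. Decreasing $k$ by one
increases the left-hand side of the displayed inequality in (iii) by at
most one and the right-hand side by at least two. We may therefore
assume that $|S| = k$ and, in view of Proposition \ref{prop:zero}, that
$k \ge 1$.

{\bf Case 1:} $S$ is a face of $\Delta$. Choose $v \in S$, let $\lL =
\gG[N(v)]$ be the graph of its link and let $Y = V \sm N[v]$. The set
$S' = S \cap N(v)$ has $k-1$ elements and the triple $(d-1, k-1, r-1)$
is admissible. By induction, $\lL \sm S'$ is $(r-1)$-rigid.

The set $Y$ is disjoint from $S$. By Corollary \ref{cor:susp}, the graph
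$\gG^S / Y$ arises from $\lL \sm S'$ by adding $k+1$ nodes which are
adjacent to all other nodes, namely the elements of $S$ and the node
replacing $Y$. Thus it is $(r+k)$-rigid, by Lemma \ref{lem:cone}. Since
$r+k \le 2d-3$, the set $Y$ is $(r+k)$-stiff in $\gG$ and hence in
$\gG^S$. Lemma \ref{lem:contract} shows that $\gG^S$ is $(r+k)$-rigid
and Lemma \ref{lem:cone} shows that $\gG \sm S$ is $r$-rigid.

{\bf Case 2:} $S$ is not a face of $\Delta$. Since $\Delta$ is flag, $S$
contains two nonadjacent vertices. Let $v$ be one of them and define
$\lL$, $Y$ and $S'$ as before. This time $|S'| \le k-2$ and the triple
$(d-1, k-2, r)$ is admissible. By induction, $\lL \sm S'$ is $r$-rigid.

Let $\hH$ be obtained from $\gG$ by joining all pairs of elements of
$N(v)$. Then $\hH / Y$ is a complete graph with one edge removed. It has
$|N(v)| + 2 \ge 2d \ge r+k+3$ nodes, by Theorem \ref{thm:ath}, and hence
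it is $(r+k)$-rigid, by Proposition \ref{prop:cross}. Since $Y$ is
$(r+k)$-stiff in $\hH$, Lemma \ref{lem:contract} shows that $\hH$ is
$(r+k)$-rigid. The same is then true of $\hH^S$, so that $\hH \sm S$ is
$r$-rigid by Lemma \ref{lem:cone}. Finally, every edge of $\hH \sm S$
which is absent from $\gG \sm S$ joins two nodes of the $r$-rigid
subgraph $\lL \sm S'$ of $\gG \sm S$. Therefore $\gG \sm S$ is $r$-rigid
as well. \qed

\medskip
\noindent \emph{Proof of Corollary \ref{cor0}.} A positive integer $j$
satisfies $d \le \binom{j}{2}$ exactly when $j \ge (1+\sqrt{8d+1})/2$.
Hence $(d,0,r)$ is admissible if and only if $r \le \rho(d)$. For $d \ge
5$ we have $d \le \binom{d-1}{2}$, so that $r = d+1$ is allowed. \qed

\section{Global rigidity}
\label{sec:global}

A graph is \emph{globally $r$-rigid} if a generic placement of its nodes
in $\RR^r$ is determined up to isometry, among all placements in
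$\RR^r$, by the lengths of the edges. It follows from \cite{CJT} and
Theorem \ref{thm:ath} that graphs of flag spheres of dimension $d-1 \ge
3$ are globally $d$-rigid. Theorem \ref{thm0} locates the best possible
dimension in this statement to within one. We need the following two
results.

\begin{theorem}
Let $\gG$ be a graph with at least $r+2$ nodes.
\begin{itemize}
\item[{\rm (i)}] {\rm (Tanigawa \cite{Ta})} If the deletion of any one
node from $\gG$ leaves an $r$-rigid graph, then $\gG$ is globally
$r$-rigid.

\item[{\rm (ii)}] {\rm (Hendrickson \cite{He})} If $\gG$ is globally
$r$-rigid, then the deletion of any one edge leaves an $r$-rigid graph.
\end{itemize}
\label{thm:global}
\end{theorem}

\begin{proposition}
For $d \ge 3$, let $\rho^*(d)$ be the largest integer $r \le 2d-2$ such
that the graph of every flag normal pseudomanifold of dimension $d-1$ is
globally $r$-rigid. Then
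\[ \rho(d) - 1 \ \le \ \rho^*(d) \ \le \ \rho(d). \]
The lower bound is attained if $d = \binom{j}{2}$ and the upper bound is
attained if $d = \binom{j}{2} + 1$, for some integer $j \ge 3$.
\label{prop:global}
\end{proposition}
\begin{proof}
By Theorems \ref{thm0} and \ref{thm:global} (i), we have $\rho^*(d) \ge
r$ whenever $(d,1,r)$ is admissible, that is, whenever $r \le 2d-3$ and
$d-1 \le \binom{2d-1-r}{2}$. This always holds for $r = \rho(d)-1$. If
$d = \binom{j}{2}+1$, it also holds for $r = \rho(d) = 2d-j-1$.

Suppose that the graph of the $d$-dimensional cross-polytope is globally
$r$-rigid for some $r \le 2d-2$. Theorem \ref{thm:global} (ii) and a
count of edges give $d+1 \le \binom{2d-r}{2}$. Hence $r \le \rho(d)$,
and the inequality is strict if $d = \binom{j}{2}$.
\end{proof}

The exact value of $\rho^*(d)$ for the remaining $d$ is not determined
here. It would follow from a version of Lemma \ref{lem:contract} for
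global rigidity that the cross-polytope is again the extremal case.

\begin{question}
Suppose that the graph of the $d$-dimensional cross-polytope is globally
$r$-rigid. Does the same hold for the graph of every flag normal
pseudomanifold of dimension $d-1$?
\end{question}

\end{document}
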